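\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathsf g}

\title{Small-cancellation quotients of CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a non virtually cyclic CAT(0) group with a rank one element has a proper quotient with the same properties, provided that one geodesic line detects negative curvature at one point. This proves a conjecture of Arenas, Jankiewicz and Wise for all $2$-dimensional Euclidean complexes, for cube complexes, and for manifolds with a tangent vector that lies in no plane of zero curvature.
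\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The simple groups of Burger and Mozes~\cite{BM} act geometrically on products of trees, so a CAT(0) group may have no interesting quotients. Arenas, Jankiewicz and Wise~\cite{AJW} proved that for cube complexes, products are the only obstacle: $\pi_1$ of a compact nonpositively curved non-product cube complex has a proper quotient of the same kind. Their proof builds walls, so it cannot apply to groups with property~(T). We replace the walls by a condition at a single point of an arbitrary CAT(0) space.

Let $\dist_p$ denote the length metric on the space of directions $\Sigma_pX$, with values in $[0,\infty]$. A geodesic is \emph{wide} at $p$ if its two directions $u,v$ at $p$ satisfy $\dist_p(u,v)>\pi$. A point is \emph{negative} if it has a CAT($\kappa$) neighborhood for some $\kappa<0$. A \emph{line} is a bi-infinite geodesic, and it is \emph{strict} if it is wide at some point or contains a negative point. A \emph{model} for $G$ is a proper CAT(0) space on which $G$ acts properly and cocompactly by isometries.

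\begin{thm}[CAT(0) non-simple]\label{thm:intro}
Let $X$ be a model for a group $G$ that has a rank one element and is not virtually cyclic. Suppose that one of the following holds:
\begin{enumerate}
\item\label{c:strict} $X$ contains a strict line.
\item\label{c:two} $X$ is a $2$-dimensional piecewise Euclidean complex, and $G$ acts cellularly.
\item\label{c:man} $X$ is a Riemannian manifold, and some tangent vector lies in no plane of zero curvature.
\item\label{c:cube} $X$ is a cube complex, and $G$ acts cellularly.
\end{enumerate}
Then $G$ has a proper quotient $\bar G$ that is not virtually cyclic and has a model with a strict, and hence rank one, axis. If $G$ is torsion-free then so is $\bar G$.
\end{thm}

\begin{rem}
In case~\eqref{c:strict}, $X$ need not be polyhedral, finite dimensional or geodesically complete. When $X$ is geodesically complete, \eqref{c:strict} just says that some point is negative or has a space of directions of diameter $>\pi$. The quotient again satisfies~\eqref{c:strict}, so the theorem can be iterated.
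\end{rem}

Theorem~\ref{thm:intro} addresses the following, where virtually cyclic groups must be excluded.

\begin{conj}[\cite{AJW}]\label{conj}
A CAT(0) group with a rank one element has a proper quotient that is again a CAT(0) group with a rank one element.
\end{conj}

The torsion-free part of case~\eqref{c:cube} is due to~\cite{AJW}, whose quotient is moreover cubulated; our models for $\bar G$ are not cube complexes. We do not prove Conjecture~\ref{conj} in full. Our argument needs one place where an axis can be shortened by a local change of the space, and we do not know how to create such a place in general. For instance, we do not treat graph manifolds that are not cocompactly cubulated.

The method is to attach a disc along the axis of a long element. A disc closes up only if its boundary turns through a total angle of $2\pi$, and this turning must be paid for by negative curvature in $X$. A strict line supplies a tiny amount, at one point. We spread it along entire lines by thickening $X$, and we then fold the discs so that overlapping relators share it. The steps are:

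\begin{center}
$X$ has a strict line\\
$\Downarrow$\\
$G$ has a model with an axis consisting of negative points\\
$\Downarrow$\\
$G$ has a model containing a graph with many lines that are wide at every vertex\\
$\Downarrow$\\
$G$ has many CAT(0) small-cancellation quotients.
\end{center}

We show that each hypothesis of Theorem~\ref{thm:intro} yields a model with a strict axis. The theorem then follows from our main result.

\begin{thm}\label{thm:main}
Suppose that $G$ has a model with a strict axis, is not virtually cyclic, and has no nontrivial finite normal subgroup. Let $S\subset G$ be finite and let $K$ be any CAT(0) group. Then $G$ has a proper quotient $\bar G$ such that:
\begin{enumerate}
\item $\bar G$ has a model with a strict axis, and contains a free group of rank~$2$.
\item $G\to\bar G$ is injective on $S$.
\item $K$ embeds in $\bar G$.
\item Each finite subgroup of $\bar G$ is isomorphic to a subgroup of $G$ or of $K$.
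\end{enumerate}
\end{thm}

Taking $G$ to be a torsion-free uniform lattice in $\mathrm{Sp}(2,1)$ gives:

\begin{cor}
Every CAT(0) group embeds in a CAT(0) group with property~(T).
\end{cor}

\subsection*{Organization}
Section~\ref{sec:back} collects background on curvature bounds and rank one elements. Section~\ref{sec:glue} proves the gluing results. In Section~\ref{sec:spread} we spread negative curvature from a point to a graph. Section~\ref{sec:words} provides the relators, and Section~\ref{sec:fold} attaches and folds the discs. Theorem~\ref{thm:main} is proven in Section~\ref{sec:quot}. In Section~\ref{sec:find} we find strict axes in cases \eqref{c:two}--\eqref{c:cube} and deduce Theorem~\ref{thm:intro}.

\subsection*{Related work}
The groups in Conjecture~\ref{conj} are acylindrically hyperbolic, so they have many quotients and are SQ-universal~\cite{DGO,Hull}, but those results give no CAT(0) geometry. CAT(0) quotients of hyperbolic manifold groups were obtained by filling cusps~\cite{FM} and by coning off boundary components~\cite{KM}. Mart\'inez-Pedroza and Wise~\cite[Thm~9.1]{MPW} kill a high power of an element acting on a $2$-complex of negative sectional curvature, when its axis meets its translates discretely. Both kinds of strictness are known sources of rank one behavior: see Ballmann--Brin~\cite{BB} for links of diameter $>\pi$, and Genevois--Stocker~\cite{GS} for negative points.

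Folding relator discs along their pieces is an idea of Gromov~\cite{Gromov}, developed for groups acting on trees by Martin~\cite{Martin} and for free groups by Brown~\cite{Brown}. Rotation families are also due to Gromov, and our proof of Theorem~\ref{thm:rot} uses the windmills of~\cite{DGO}. Embedding $K$ by equating its generators with long words is a standard device; see~\cite{Osin}.

\section{CAT(0) spaces}\label{sec:back}

We use the basic theory from~\cite{BH} freely, including Reshetnyak's gluing theorem, the Cartan--Hadamard theorem and the first variation formula. The angle at $p$ equals $\min(\dist_p,\pi)$. Thus a piecewise geodesic is a geodesic when its two directions at each break point are at distance $\geq\pi$. We write $|g|$ for translation length.

\subsection{Curvature bounds}
We need three results that produce curvature bounds.

\begin{thm}[Warped products {\cite[Thm~2.1 and \S4]{AB}}]\label{thm:AB}
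Let $Y$ be a complete CAT(0) space, let $J\subset\R$ be a closed interval, and let $\kappa\leq0$. Suppose the $C^1$ function $w:J\to(0,\infty)$ satisfies $w''+\kappa w\geq0$ weakly and $\kappa\inf w=0$. Then the warped product $J\times_wY$ is CAT($\kappa$). Its geodesics project to reparametrized geodesics of $Y$.
\end{thm}

Let $e^fB$ denote the length space obtained from $B$ by weighting lengths with $e^f$. The following is a special case of the theorem of Lytchak and Stadler on conformal changes by semiconvex functions.

\begin{thm}[Conformal changes \cite{LS}]\label{thm:LS}
Let $B$ be a compact CAT($\kappa$) space with $\kappa<0$. There is $\mu>0$ with the following property. If $f:B\to\R$ is Lipschitz and $f(c(t))+\mu t^2$ is convex for each unit speed geodesic $c$, then $e^fB$ is CAT($\kappa'$) for some $\kappa'<0$.
\end{thm}

The boundary of a Riemannian manifold is \emph{convex} if its second fundamental form is semidefinite, with the sign of a round ball, and is \emph{strictly convex} where this form is definite.

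\begin{thm}[Manifolds with boundary \cite{ABB,Bishop}]\label{thm:ABB}
Let $M$ be a Riemannian manifold with boundary, of nonpositive sectional curvature.
\begin{enumerate}
\item If each boundary component is convex or has nonpositive intrinsic curvature, then $M$ is locally CAT(0).
\item If the boundary is convex, then shortest paths are Riemannian geodesics. If such a path touches the boundary at an interior time, then it lies in the boundary at all nearby times. In particular, it cannot do so at a strictly convex point.
\end{enumerate}
\end{thm}

\subsection{Rank one elements}
An element is \emph{rank one} if it has an axis that bounds no flat half-plane. This is equivalent to being Morse, so it does not depend on the model~\cite{BF,ChS}. A strict line bounds no flat strip. Hence an element with a strict axis is rank one, and has no other axis.

Let $X$ be a model for a group $G$ that has a rank one element and is not virtually cyclic.
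\begin{enumerate}
\item[(R1)] If a line $\ell$ bounds no flat strip, then lines whose endpoints are close enough to those of $\ell$ pass arbitrarily close to $\ell(0)$ \cite[Lem~III.3.1]{Ballmann}.
\item[(R2)] Rank one elements act on $X\cup\partial X$ with north-south dynamics \cite[Lem~III.3.3]{Ballmann}.
\item[(R3)] Endpoint pairs of rank one axes are dense among pairs of distinct points of $\partial X$ \cite[Thm~A]{BB}, \cite[Thm~1.1]{Ham}.
\item[(R4)] For a rank one axis $\gamma$ there is $B$ such that if the projections of $x,y$ to $\gamma$ are more than $B$ apart, then $[x,y]$ passes within $B$ of both projections \cite[\S3 and Thm~5.4]{BF}.
\end{enumerate}

Let $g$ be rank one, and let $E(g)$ be the stabilizer of its pair of endpoints. The lines joining these endpoints fill the product of $\R$ and a compact set. The circumcenter of that set gives an $E(g)$-invariant axis $\gamma$, which we call \emph{the} axis of $g$. So $E(g)$ is virtually cyclic. Let $F(g)$ be the finite group fixing $\gamma$ pointwise.

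\begin{lem}\label{lem:E}
The groups $E(g)$ and $F(g)$ do not depend on the model. Moreover:
\begin{enumerate}
\item For $f\notin E(g)$, the line $f\gamma$ shares no endpoint with $\gamma$, and its projection to $\gamma$ has uniformly bounded diameter.
\item $G$ has a maximal finite normal subgroup $F_0$, and $F(g)\cap bF(g)b^{-1}=F_0$ for some $b\notin E(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $f\gamma$ and $\gamma$ share an endpoint, then properness gives $fg^jf^{-1}=g^{\pm j}$ for some $j>0$, and this implies $f\in E(g)$. So this equation characterizes $E(g)$. Likewise $F(g)$ consists of the finite order elements that commute with a positive power of $g$. By (R4), a translate with large projection runs within $B$ of $\gamma$ for a long time. Only finitely many $\langle g\rangle$-orbits of translates come within $B$ of $\gamma$, and (1) follows.

The finite order elements with finite conjugacy class form a normal subgroup $F_0$, by Dicman's lemma \cite[14.5.7]{Rob}. It contains every finite normal subgroup, and it lies in $F(g)$. For $f,f'\in F(g)-F_0$, the set $\{b:bfb^{-1}=f'\}$ is empty or is a coset of an infinite index subgroup. By Neumann's lemma~\cite{Neu}, these finitely many cosets together with $E(g)$ do not cover $G$. This gives (2).
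\end{proof}

\begin{lem}[Closing]\label{lem:closing}
If $X$ has a strict line $\ell$, then it has a strict axis.
\end{lem}

\begin{proof}
The negative points form an open set, so if $\ell$ contains one then (R1) and (R3) apply. Suppose $\ell$ is wide at $p$. By (R3) there is $h\in G$ such that $h^{-1}p$ and $hp$ are as close as we like to the two endpoints of $\ell$. The directions of $[p,h^{-1}p]$ and $[p,hp]$ are then at distance $>\pi$. Thus $\bigcup_jh^j[p,hp]$ is an axis that is wide at $p$.
\end{proof}

\section{Gluing}\label{sec:glue}

\subsection{A link condition}
Our spaces need not be conical near a point, so the usual link condition does not apply. We prove a version that does. The spaces in this subsection need not be proper or complete.

\begin{lem}\label{lem:tree}
Let $Y$ be obtained by gluing CAT(0) spaces $Y_i$ in the pattern of a tree, along geodesic segments issuing from a common point $p$. Let $\Sigma$ be the corresponding union of the $\Sigma_pY_i$. Then $Y$ is CAT(0), and $\dist_p$ agrees with the length metric of $\Sigma$.
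\end{lem}

\begin{proof}
The first claim is Reshetnyak's theorem. The logarithm maps of the $Y_i$ combine to a $1$-Lipschitz map from $Y$ to the Euclidean cone on $\Sigma$, preserving distance from $p$. So angles at $p$ are at least $\min(\dist_\Sigma,\pi)$. The reverse inequality is the triangle inequality.
\end{proof}

\begin{lem}\label{lem:quot}
Let a group $\Lambda$ of isometries of a CAT(0) space $\widetilde Y$ fix $p$. Suppose $\dist_p(\xi,\lambda\xi)\geq2\pi$ for each $\lambda\neq1$ and each direction $\xi$ of a geodesic at $p$. Then $\Lambda\backslash\widetilde Y$ is CAT(0).
\end{lem}

\begin{proof}
Write $|x|=\dist(p,x)$. The inequality $\dist(\lambda x,y)<|x|+|y|$ requires $\angle_p(\lambda x,y)<\pi$, so it holds for at most one $\lambda$. Hence distances between orbits are attained, and any two points of the quotient are joined by a geodesic that is the image of a geodesic $c$ of $\widetilde Y$. Fix $x$, and consider the convex functions $\varphi_\lambda(s)=\dist(\lambda x,c(s))^2-s^2$. By the CN inequality \cite[II.1.9]{BH}, it suffices to show that the continuous function $\varphi=\min_\lambda\varphi_\lambda$ is convex. We may assume $x\neq p$, and we find a local supporting line at each interior $s$.

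If $\dist(\lambda x,c(s))<|x|+|c(s)|$ for some $\lambda$, then $\varphi=\varphi_\lambda$ near $s$. Otherwise all the $\varphi_\lambda$ agree at $s$, and it suffices to find a common supporting line. If $c(s)\neq p$, then each $[c(s),\lambda x]$ begins with $[c(s),p]$. So the $\varphi_\lambda$ have the same right derivative at $s$, by first variation. If $c(s)=p$, let $\xi_-,\xi_+$ be the directions of $c$. Since the image of $c$ is a geodesic, $\angle(\lambda\xi_-,\xi_+)=\pi$ for all $\lambda$. Hence $\angle(\lambda x,\xi_-)+\angle(\lambda'x,\xi_+)\geq\pi$ for all $\lambda,\lambda'$. By first variation, the left derivative of each $\varphi_\lambda$ is at most the right derivative of each $\varphi_{\lambda'}$.
\end{proof}

Let $\sigma_1,\dots,\sigma_n$ be segments of equal length issuing from $p$ in a CAT(0) space $X$, with distinct directions. Form $Y$ by attaching finitely many Euclidean or hyperbolic circular sectors of angle $<\pi$, each by identifying its radii with two of the $\sigma_i$. We require that different sectors use different pairs. Let $\Sigma$ be $\Sigma_pX$ with an arc added for each sector.

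\begin{lem}[Link condition]\label{lem:link}
The space $Y$ is CAT(0), and $\dist_p$ becomes the length metric of $\Sigma$, in each of the following cases:
\begin{enumerate}
\item[(a)] For some $\eta\leq\frac\pi3$, each sector has angle $\pi-\eta$, the $\sigma_i$ are pairwise at distance $\geq2\eta$ in $\Sigma_pX$, and pairs bounding a sector are at distance $\geq\pi+\eta$.
\item[(b)] The $\sigma_i$ are pairwise at distance $\geq2\pi$ in $\Sigma_pX$, and the arcs form a forest.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be the free group on the set of sectors. Take a copy of $X$ for each vertex of its Cayley tree and a sector for each edge, and attach the two radii of each sector to the two adjacent copies. The resulting space $\widetilde Y$ is CAT(0) by Lemma~\ref{lem:tree}, and $Y=\Lambda\backslash\widetilde Y$. For $\lambda\neq1$, a path from a direction $\xi$ to $\lambda\xi$ projects to a loop in $\Sigma$. After shortening, this loop traverses a cyclically reduced sequence of $k\geq1$ arcs. By Lemmas~\ref{lem:tree} and~\ref{lem:quot}, it suffices to show that it has length $\geq2\pi$.

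In case (b), the loop must travel in $\Sigma_pX$ between distinct $\sigma_i$. In case (a), its length is at least $(\pi-\eta)+(\pi+\eta)$ if $k=1$, at least $2(\pi-\eta)+2\eta$ if $k=2$, and at least $3(\pi-\eta)$ if $k\geq3$.
\end{proof}

\subsection{Rotation families}
Let $G$ act by isometries on a complete CAT(0) space $\widehat X$, with an invariant set of points called \emph{apices}. Assume that for some $\rho>0$:
\begin{itemize}
\item The closed $\rho$-balls about the apices are disjoint, and each is isometric to the $\rho$-ball about the tip of the Euclidean cone on $\R$.
\item The stabilizer $G_c$ of each apex $c$ is infinite cyclic, generated by a rotation through an angle $\geq2\pi$.
\item The complement of the open balls is locally compact, and $G$ acts on it properly and cocompactly.
\end{itemize}
Let $N$ be the normal subgroup generated by the $G_c$.

\begin{thm}[cf.\ \cite{Gromov,DGO}]\label{thm:rot}
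The group $N$ is torsion-free, and $\bar X=N\backslash\widehat X$ is a model for $G/N$. The map $\widehat X\to\bar X$ is a local isometry away from the apices. Each nontrivial element of $N$ moves each point outside the balls by at least $2\rho$. Each finite subgroup of $G/N$ is isomorphic to a subgroup of $G$.
\end{thm}

\begin{proof}
For a closed convex set $W$, let $N_W=\langle G_c:c\in W\rangle$. Call $W$ a \emph{windmill} if $N_W$ is torsion-free and preserves $W$ with compact quotient. A single point that is not an apex is a windmill.

Let $W$ be a windmill that misses some apex. Let $s$ be its distance to the set of such apices, and let $W'$ be its closed $s$-neighborhood. By first variation, the directions into $W'$ at an apex of $W'-W$ lie in an interval of length $\pi$. So $N_W$ acts freely on these new apices. Moreover, the complete bounded length space $N_W\backslash W'$ is locally compact, hence compact. Thus only finitely many $N_W$-orbits of apices lie within $\rho/2$ of $W'$, and so $s$ is attained.

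Let $c_1,\dots,c_k$ represent the orbits of new apices, and let $\Lambda=N_W*G_{c_1}*\dots*G_{c_k}$. Form the tree of copies of $W'$ indexed by $\Lambda/N_W$, glued at the new apices. Its natural map to $\widehat X$ sends geodesics to local geodesics, because distinct $G_c$-translates of an interval of length $\pi$ are at least $\pi$ apart. So this map is an isometric embedding, $\Lambda\to G$ is injective, and $\Lambda W'$ is a windmill.

Iterate to obtain windmills $W_i$ and distances $s_i$. Suppose the process is infinite and $\sum s_i<\infty$. Then for some $j$, each later step absorbs one of the finitely many $N_{W_j}$-orbits of apices within $\rho/2$ of $W_j$, which is absurd. Hence every apex is eventually absorbed, and $N$ is torsion-free.

It follows that $N$ acts freely and properly away from the apices. So $\bar X$ is locally compact, complete and locally CAT(0), the apices becoming cone points of angle $\geq2\pi$. It is simply connected since $N$ is generated by elements with fixed points. Thus $\bar X$ is a model. A finite subgroup of $G/N$ fixes a point, whose stabilizer is trivial or is isomorphic to a stabilizer in $G$. Finally, a geodesic avoiding the apices projects to a geodesic. So $[x,nx]$ contains an apex whenever $1\neq n\in N$.
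\end{proof}

\section{Spreading negative curvature}\label{sec:spread}

Consider the union $\Gamma$ of the $G$-translates of finitely many geodesic segments in a model. These segments form a locally finite family, and any two have connected intersection. So $\Gamma$ is a graph with geodesic edges and finitely many orbits of edges, in which the given segments are edge paths. After subdividing, no edge is inverted. We call $\Gamma$ a \emph{geodesic graph}. Distinct edges at a vertex might form a zero angle, and one aim of this section is to remove that possibility.

\subsection{Pushing edges off}

\begin{lem}[Push-off]\label{lem:push}
Let $\Gamma$ be a geodesic graph in a model $X$. Let $\mathcal E$ be an invariant set of edges, each containing a negative point. There is a model $X'$, obtained by attaching a half-disc along each $e\in\mathcal E$ and changing the metric in an arbitrarily small ball about an interior point of $e$, with the following properties. Here $e'$ is the geodesic of $X'$ joining the endpoints of $e$.
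\begin{enumerate}
\item If $e\notin\mathcal E$ then $e'=e$. If $e\in\mathcal E$ then the interior of $e'$ lies in the open half-disc, which is a smooth surface of negative curvature.
\item There is $\epsilon>0$ such that $\dist_v(e_1',e_2')\geq\dist_v(e_1,e_2)+\epsilon$ for distinct edges $e_1\in\mathcal E$ and $e_2$ at a vertex $v$.
\item Negative points of $X$ remain negative, and all points of $X'-X$ are negative.
\end{enumerate}
In particular, replacing each $e$ by $e'$ takes lines in $\Gamma$ to lines in $X'$.
\end{lem}

\begin{proof}
Attach to each $e\in\mathcal E$ a hyperbolic half-disc $D_e$ with diameter $e$. This gives a model $Y$, in which negative points of $X$ are still negative. We make the following choices equivariantly. Let $m$ be a negative interior point of $e$. Choose $s$ so small that the closed ball $B$ of radius $4s$ about $m$ in $Y$ is CAT($\kappa$) with $\kappa<0$, misses the other edges and the circular side of $D_e$, and misses the balls chosen for the other edges. Let $o\in D_e-e$ be at distance $s$ from $m$. Let $\chi$ be a smooth function with $\chi'>0$ on $[0,4s^2)$ and $\chi=0$ on $[4s^2,\infty)$. Put
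\[f=\delta\,\chi\big(\dist(o,\cdot)^2\big)\ \text{ on }B,\]
and put $f=0$ outside the balls. The function $\dist(o,\cdot)^2$ is convex and Lipschitz on $B$, and $\chi'\geq0$. So Theorem~\ref{thm:LS} applies for small $\delta>0$. Thus $X'=e^fY$ is locally CAT(0), so it is a model, and (3) holds.

The projection $Y\to D_e$ is $1$-Lipschitz, preserves $B$, and does not increase $f$ on $B$. Hence $D_e$ is locally convex in $X'$, and so contains $e'$. The new metric on $D_e$ is smooth. The inward normal derivative of $f$ along $e$ is nonpositive, and is negative at $m$. So the side $e$ is convex, and is strictly convex at $m$. The circular side is strictly convex. By Theorem~\ref{thm:ABB}, $e'$ meets $\partial D_e$ only at its endpoints. Edges outside $\mathcal E$ remain local geodesics, so (1) holds. The metric is unchanged near the endpoints of $e$, so $e'$ forms positive angles with $e$ there. Now (2) follows from Lemma~\ref{lem:tree}.
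\end{proof}

\begin{lem}\label{lem:patch}
Suppose $g$ has a strict axis $\gamma$ in a model $X$. Then in some model, the axis of $g$ meets an invariant open set that is a smooth surface of negative curvature.
\end{lem}

\begin{proof}
If $\gamma$ contains a negative point, apply Lemma~\ref{lem:push} to $G\gamma$ and the orbit of an edge of $\gamma$ containing this point.

Suppose $\gamma$ is wide at $p$, with directions $u,v$. Let $O$ be the finite set of $G_p$-translates of $u$ and $v$. Choose $0<\eta\leq\frac\pi3$ so that $\dist_p(u,v)\geq\pi+2\eta$ and distinct points of $O$ are at least $3\eta$ apart. If a geodesic $c$ has direction $\xi\in O$, then the orbit of $c(t)$ under the stabilizer of $\xi$ has diameter $o(t)$. The segment from $p$ to the circumcenter of this orbit is fixed by that stabilizer, and its direction tends to $\xi$ as $t\to0$. So we can choose short segments $\sigma_\xi$ of equal length, equivariantly in $\xi\in O$, with directions within $\eta/3$ of $\xi$.

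Attach a hyperbolic sector of angle $\pi-\eta$ to each $G$-translate of the unordered pair $\{\sigma_u,\sigma_v\}$. By Lemma~\ref{lem:link}(a), the result is a model $Y$. Paths in $X$ keep their lengths, but the angle between $u$ and $v$ is now less than $\pi$. So the translation length of $g$ has decreased, and its new axis is not contained in $X$. It therefore meets the interior of a sector.
\end{proof}

\subsection{Lifting an axis}
A warped thickening of any model is negatively curved, except along the original copy of the model. We use the surface from Lemma~\ref{lem:patch} to lift an axis off this copy.

\begin{prop}\label{prop:lift}
Suppose $g$ has a strict axis in some model. Then there is a model $X$ with a closed invariant subset $X_0$ such that:
\begin{enumerate}
\item Each point outside $X_0$ is negative.
\item A geodesic with an interior point in $X_0$ is contained in $X_0$.
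\item The axis of $g$ avoids $X_0$ and is wide at some point.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be the model given by Lemma~\ref{lem:patch}, with surface $U$, axis $\gamma$, and $m\in\gamma\cap U$. Let $W=[0,1]\times_{\cosh}Y$ and $X_0=\{0\}\times Y$. Then $W$ is a model by Theorem~\ref{thm:AB}. For $0<t_1<1$, extend $\cosh|_{[t_1,1]}$ to $(-\infty,1]$ by the function $\cosh(t_1)e^{\mu(t-t_1)}$, where $\mu=\tanh t_1$. Theorem~\ref{thm:AB} applies to this extension with $\kappa=-\mu^2$, so $W$ satisfies (1). Each nonvertical geodesic of $W$ lies in $[0,1]\times_{\cosh}\sigma$ for a geodesic $\sigma$ of $Y$. This is a region of the hyperbolic plane in which $\{0\}\times\sigma$ is a geodesic side. So $W$ satisfies (2), which is a local condition.

The $3$-manifold $[0,1]\times_{\cosh}U$ has negative curvature. Let $\psi\geq0$ be a smooth invariant function on it with $\psi(0,m)>0$, whose support is a cocompact subset of $[0,1)\times U$. Let $W'=e^{-\delta t\psi}W$. For small $\delta>0$ the $3$-manifold still has negative curvature. Its boundary $\{0\}\times U$ is convex, and is strictly convex at $(0,m)$. By Theorem~\ref{thm:ABB}, $W'$ is a model satisfying (1) and (2), and $\{0\}\times\gamma$ is not a geodesic in $W'$.

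Paths in $X_0$ have kept their lengths. So the translation length of $g$ has decreased, and its axis $\gamma'$ in $W'$ is not contained in $X_0$. By (2), $\gamma'$ avoids $X_0$. Finally, apply Lemma~\ref{lem:push} to all edges of $G\gamma'$, using balls that miss $X_0$. This preserves (1) and (2), and makes the axis wide at each vertex.
\end{proof}

A geodesic graph is \emph{$\epsilon$-sharp} if distinct edges at each vertex $v$ are at $\dist_v$-distance $\geq\epsilon$. A line in it is \emph{$\epsilon$-wide} if its two edges at each vertex $v$ are at $\dist_v$-distance $\geq\pi+\epsilon$.

\begin{cor}\label{cor:track}
Suppose $G$ is not virtually cyclic, $g$ has a strict axis in some model, and $b\notin E(g)$. There are $y=g^nbg^n$, $\epsilon>0$, and a model containing an $\epsilon$-sharp geodesic graph $\Gamma$ with a vertex $p$, with the following property. If $f_j^{-1}f_{j+1}\in\{g,y\}$ for all $j\in\mathbb Z$, then $\bigcup_j[f_jp,f_{j+1}p]$ is an $\epsilon$-wide line in $\Gamma$.
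\end{cor}

\begin{proof}
Take the model from Proposition~\ref{prop:lift}, where the axis $\gamma$ is wide at $p$. By (R2) and Lemma~\ref{lem:E}(1), we have $(g^nbg^n)^{\pm1}p\to\gamma(\pm\infty)$. So for large $n$ and all $a,a'\in\{g,y\}$, the directions of $[p,a^{-1}p]$ and $[p,a'p]$ are at distance $>\pi$. The paths in the statement are then lines. They are not contained in $X_0$, so they avoid $X_0$ and consist of negative points. Apply Lemma~\ref{lem:push} to all edges of $G[p,gp]\cup G[p,yp]$.
\end{proof}

\section{Small-cancellation words}\label{sec:words}

Let $X$ be a model for a group $G$ that is not virtually cyclic. Let $g$ be rank one with axis $\gamma$, and let $b$ be as in Lemma~\ref{lem:E}(2). Fix $m\geq4$ and let $M$ be large. We write $O(1)$ for quantities with a bound that may depend on $m$ but not on $M$.

\begin{construction}\label{con:word}
Let $n_j=(m+j)M$ for $1\leq j\leq m$, extended periodically to $j\in\mathbb Z$. Put
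\[h_1=1,\qquad h_{j+1}=h_jg^{n_j}b,\qquad r=h_{m+1}=g^{n_1}b\cdots g^{n_m}b.\]
Let $\gamma_j=h_j\gamma$, and let $\pi_j:X\to\R$ be the parameter of the projection to $\gamma_j$. Let $L_j=n_j|g|$ and $\sigma_j=\gamma_j[0,L_j]$. Joining consecutive $\sigma_j$ by geodesics, of length $O(1)$, gives an $r$-invariant path $\Pi$. A \emph{window} is a subpath consisting of $m$ consecutive $\sigma_j$ and the adjacent joining segments. The corresponding $\gamma_j$ are the \emph{lines} of the window.
\end{construction}

\begin{lem}\label{lem:word}
For large $M$ the following hold.
\begin{enumerate}
\item The lines of a window are distinct. If $\gamma_j$ is one of them, then $\pi_j=O(1)$ on the earlier lines and on the part of the window before $\sigma_j$, and $\pi_j=L_j+O(1)$ on the later lines and on the part after $\sigma_j$. The projection of the window to any other translate of $\gamma$ has diameter $O(1)$.
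\item Suppose four lines of one window are $f$-translates of lines of a second window. Then $f\in F_0r^{(j-i)/m}$ for some index $j$ of the first window and some index $i\equiv j\pmod m$ of the second.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:E}(1), it suffices for (1) to show that the lines are distinct. Suppose $\gamma_i=\gamma_k$ with $0<k-i<m$ minimal. Then $k\geq i+2$ since $b\notin E(g)$, and $\gamma_{i+1}$ occurs only once among $\gamma_i,\dots,\gamma_k$. So $\pi_{i+1}$ is $O(1)$ on $\sigma_i$ and is $L_{i+1}+O(1)$ on $\sigma_k$. This contradicts Lemma~\ref{lem:E}(1).

For (2), call $\gamma_j$ \emph{shared} if it is a line of the first window and of the $f$-translate of the second. If there are shared lines on both sides of $\gamma_j$, then the translated window has large projection to $\gamma_j$, so $\gamma_j$ is shared. We may thus assume that $\gamma_{j-1},\dots,\gamma_{j+2}$ are shared. Write $\gamma_j=f\gamma_i$. The projections of $\gamma_{j-1}$ and $\gamma_{j+1}$ to $\gamma_j$ are $L_j+O(1)$ apart. By (1) for the second window, $i$ is not its first or last index, and $L_i=L_j+O(1)$. So $i\equiv j\pmod m$. The same argument for $\gamma_{j+1}$ then gives $\gamma_{j+1}=f\gamma_{i+1}$.

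Replacing $f$ by $fr^{(i-j)/m}$ and shifting the second window, we may assume $i=j$. Now $f$ preserves $\gamma_j$ and the bounded set $\pi_j(\gamma_{j+1})$. So it either fixes $\gamma_j$ pointwise or reflects it about $L_j+O(1)$. In the latter case, the other lines of the translated window project near $L_j$ or $2L_j$, whereas $\gamma_{j-1}$ projects near $0$. So $f$ fixes $\gamma_j$ pointwise. Similarly it fixes $\gamma_{j+1}$ pointwise. Hence $f$ lies in a conjugate of $F(g)\cap bF(g)b^{-1}=F_0$.
\end{proof}

\section{Folding}\label{sec:fold}

This section proves our small-cancellation theorem. Its third conclusion is used to embed $K$.

\begin{thm}\label{thm:fold}
Let $\Gamma$ be an $\epsilon$-sharp geodesic graph in a model $X$ for $G$, and let $k\geq1$. There is $C$ with the following property. Let $r\in G$ have an $\epsilon$-wide axis $\ell\subset\Gamma$. Suppose that $P\geq C$, that $|r|\geq CP$, and that $\ell\cap f\ell$ has length $\leq P$ for each $f\notin\langle r\rangle$. Then $G_1=G/\nclose{r}$ has a model $X_1$, and:
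\begin{enumerate}
\item Each finite subgroup of $G_1$ is isomorphic to a subgroup of $G$.
\item There is an equivariant $1$-Lipschitz map $X\to X_1$. Nontrivial elements of $\nclose{r}$ move each point of $X$ by at least $P$.
\item There are $R\geq P$, a point $c\in X_1$ with trivial stabilizer, and $a_1,\dots,a_k\in G_1$ as follows. The $2k$ segments $[c,a_i^{\pm1}c]$ have lengths in $[\sqrt3R,2R]$, meet $G_1c$ only at their endpoints, and have directions pairwise at $\dist_c$-distance $\geq2\pi$.
\end{enumerate}
\end{thm}

Let $\nu$ be the number of orbits of edges of $\Gamma$, and put
\[\phi=\min\left(\tfrac\epsilon4,\tfrac\pi6\right),\qquad R=2P/\phi,\qquad\rho=R\cos\phi.\]
We choose $C$ larger than $16\pi k\nu/\phi$ and larger than the length of each edge.

\begin{construction}[Folded discs]\label{con:fold}
Let $D_\ell$ be the union of Euclidean isosceles triangles with legs of length $R$ and common apex $c_\ell$, whose bases are the edges of $\ell$. Use polar coordinates $(|z|,\theta)$ about $c_\ell$, with $\theta\in\R$. A subsegment of $\ell$ of length $\leq P$ subtends an angle $\leq2P/R=\phi$. In particular, $|z|\geq R\cos\frac\phi2>\rho$ on $\ell$. The element $r$ rotates $D_\ell$ through an angle of at least $|r|/R\geq8\pi k\nu$.

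From a point $z$ with $|z|>\rho$ there are two tangents to the circle of radius $\rho$. They touch it at the angles
\[\alpha^\pm(z)=\theta(z)\pm\arccos(\rho/|z|).\]
These functions are coordinates with straight level sets. Both increase strictly along $\ell$, since the straight line through an edge misses the circle. On $\ell$ we have $\arccos(\rho/|z|)>\phi/2$, as $\cos\phi<\cos^2\frac\phi2$. So if $I=[x,y]\subset\ell$ has length $\leq P$, with $x$ before $y$, then $\alpha^+(x)>\alpha^-(y)$. The forward tangent from $x$ thus meets the backward tangent from $y$, at a point $z_\ell(I)$ with coordinates $(\alpha^+(x),\alpha^-(y))$. This point determines $I$, and $z_\ell([x,x])=x$. The set
\[T_\ell(I)=\{z_\ell(J):J\subset I\}\]
is the polygon bounded by $I$ and these two tangents. Its shape depends only on the position of $I$ in the edges that it overlaps, and not on the orientation of $\ell$.

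Attach such a disc $D_{\ell'}$ to $X$ along each translate $\ell'$ of $\ell$. Then identify $z_{\ell'}(I)$ with $z_{\ell''}(I)$ whenever $I\subset\ell'\cap\ell''$, and denote this point by $z(I)$. This is an equivalence relation, which glues each pair of discs isometrically along the polygon $T(\ell'\cap\ell'')$. Let $\widehat X$ be the resulting complete length space.
\end{construction}

\begin{lem}\label{lem:foldCAT}
The space $\widehat X$ is CAT(0).
\end{lem}

\begin{proof}
The discs form a locally finite family. Adding them one at a time, each is attached along a connected set, namely its boundary line together with some polygons $T(I)$. So $\widehat X$ is simply connected, and we check that it is locally CAT(0). This is clear at points of $X$ lying in no disc, and at interior points of a disc lying in no other disc. Near an interior point of an edge $e$, all the discs coincide with the triangle $T(e)$, and Reshetnyak's theorem applies. Two cases remain.

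\textbf{Vertices of $\Gamma$:} Suppose a translate of $\ell$ has edges $e,e'$ at $v$. The two tangents from $v$ cut the corner of its disc into a corner of $T(e)$, a corner of $T(e')$, and a middle sector of angle $\pi-2\phi$. Near $v$, two middle sectors are identified exactly when they come from the same pair $\{e,e'\}$. Attach the triangles by Lemma~\ref{lem:tree}. Then attach the middle sectors by Lemma~\ref{lem:link}(a) with $\eta=2\phi$, which applies since $\epsilon\geq2\eta$.

\textbf{Points $z(I)$ with $I=[x,y]$ nondegenerate:} Here $\widehat X$ is locally a Euclidean $2$-complex. In each disc, the two tangents cut a neighborhood of $z=z(I)$ into four quadrants, according to whether each end of $I$ is shortened or extended. When both ends are shortened, or both are extended, the angle is $\beta=2\arcsin(\rho/|z|)\geq\pi-2\phi>\frac\pi2$. The other two quadrants have angle $\pi-\beta$. So the link of $z$ consists of:
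\begin{itemize}
\item two vertices $s,s'$ joined by a \emph{long} arc, of length $\beta$;
\item a vertex $a$ for each germ extending $I$ at $x$ in some translate of $\ell$, joined to $s$ by a \emph{short} arc, of length $\pi-\beta$;
\item a vertex $a'$ for each such germ at $y$, joined to $s'$ by a short arc;
\item one long arc from $a$ to $a'$ whenever some translate of $\ell$ extends $I$ by both germs.
\end{itemize}
This graph is simple and bipartite, so each cycle has at least four arcs. The short arcs form two disjoint stars, and each long arc joins one star to the other. So each cycle has at least two long arcs, and has length at least $2\beta+2(\pi-\beta)=2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
The stabilizer of $c_\ell$ is $\langle r\rangle$, and no folding occurs within distance $\rho$ of $c_\ell$. So Theorem~\ref{thm:rot} applies to $\widehat X$. It gives the model $X_1=\nclose{r}\backslash\widehat X$, together with (1) and (2). The image $c$ of $c_\ell$ has trivial stabilizer, and its link is a circle of length at least $8\pi k\nu$.

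Mark $2k\nu$ points of $\ell$ at successive angles $4\pi$, and choose an edge of $\ell$ through each. Some $2k$ of these edges lie in one orbit. Name them $e_i,e_i'$ for $1\leq i\leq k$, and choose $a_i\in G$ with $a_ie_i'=e_i$. Then $a_i\notin\langle r\rangle$, so $I=\ell\cap a_i\ell$ is a segment of length $\leq P$ containing $e_i$.

Consider the radial path from $c_\ell$ to $z(I)$ to $a_ic_\ell$. Each half is a local geodesic, since folding preserves the function $|z|$. The two directions at $z(I)$ are midpoints of long arcs. These arcs are disjoint, as $\ell$ and $a_i\ell$ separate at both ends of $I$. So the directions are at distance at least $\beta+(\pi-\beta)=\pi$. Thus the path is a geodesic, of length between $2\rho\geq\sqrt3R$ and $2R$, and it projects to $[c,a_ic]$. Its direction at $c_\ell$ points toward $I$, so it is within $\phi$ of the direction of the marked point of $e_i$. Likewise the direction of $[c_\ell,a_i^{-1}c_\ell]$ is within $\phi$ of that of the marked point of $e_i'$. This proves (3).
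\end{proof}

\section{CAT(0) quotients}\label{sec:quot}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_1,\dots,x_n$ be nontrivial generators of $K$, with $n=0$ if $K$ is trivial. Let $X_K$ be a model for $K$ with basepoint $o$, and let $k=2n+2$.

\textbf{The first quotient:} Let $g$ have a strict axis. By Lemma~\ref{lem:E}, there is $b\notin E(g)$ with $F(g)\cap bF(g)b^{-1}=1$. Take $y$, $\Gamma$, $p$ and the model $X$ from Corollary~\ref{cor:track}, and take $C$ from Theorem~\ref{thm:fold}. Since $g$ normalizes $F(g)$, we can use $y$ in place of $b$ in Construction~\ref{con:word}. Do so with $\gamma(0)=p$ and $m\geq\max(13,11C)$. Then $\ell=\Pi$ is an $\epsilon$-wide axis of $r$.

Put $P=11mM|g|$, so that $|r|\geq m^2M|g|\geq CP$. For large $M$, each subsegment of $\ell$ of length $P$ lies in a window and contains four of the $\sigma_j$. If such a segment also lies in $f\ell$, then it lies in the $f$-translate of a window. By Lemma~\ref{lem:word}(1) these two windows share four lines, so $f\in\langle r\rangle$ by Lemma~\ref{lem:word}(2). Hence Theorem~\ref{thm:fold} applies, and gives a proper quotient $G_1$ with data $X_1,c,R,a_i$. We take $M$ so large that $R\geq\dist(o,x_io)$ for each $i$.

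\textbf{Adding $K$:} Let $Y$ be the tree of spaces for $G_1*K$ in which $c\in X_1$ is joined to $o\in X_K$ by a segment of length $R$. For $1\leq i\leq n$ let $s_i=a_{2i-1}a_{2i}x_i$. The path from $c$ to $s_ic$ through $a_{2i-1}c$ and $a_{2i-1}a_{2i}c$ consists of three geodesics, and its $\langle s_i\rangle$-translates form a line. Two of the three lengths lie in $[\sqrt3R,2R]$ and the third lies in $[2R,3R]$. So they are the side lengths of a Euclidean triangle, whose inradius is at least a fixed positive multiple of $R$. Attach along this line the infinite cyclic cover of the triangle, branched at its incenter. Doing this equivariantly, with one disc for each coset of $\langle s_i\rangle$, gives a simply connected space $\widehat Y$.

At $c$ we have attached three sectors for each $i$. Their radii use each of the directions of $[c,a_j^{\pm1}c]$ with $j\leq2n$ exactly once, and otherwise use only the direction toward $o$. So the arcs form a forest, and Lemma~\ref{lem:link}(b) applies. Away from the orbit of $c$, the discs are attached along straight parts of their boundaries. There $\widehat Y$ is locally CAT(0), and $Y$ is locally convex, by Reshetnyak's theorem. Thus $\widehat Y$ is CAT(0) and $X_K$ is convex in it. Theorem~\ref{thm:rot}, with the incenters as apices, gives a model $\bar X$ for
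\[\bar G=(G_1*K)/\nclose{s_1,\dots,s_n}.\]

\textbf{Conclusions:} The relators express each $x_i$ in terms of $G_1$, so $\bar G$ is a quotient of $G_1$ and hence a proper quotient of $G$. The four directions of $[c,a_{k-1}^{\pm1}c]$ and $[c,a_k^{\pm1}c]$ are still pairwise at distance $\geq2\pi$. So reduced words in $a_{k-1},a_k$ trace out geodesics in $\bar X$. These two elements thus generate a free group, and the axis of $a_k$ is wide at $c$. This proves (1).

The elements of $S^{-1}S$ move $p$, and its image in $X_1$, by an amount bounded independently of $M$. The lower bounds on displacement for the two kernels tend to infinity with $M$. So (2) holds for large $M$. The convex set $X_K$ avoids the apices, so it embeds in $\bar X$. An element of $K$ that dies in $\bar G$ therefore fixes $X_K$, and is trivial because the kernel is torsion-free. This proves (3). Finally, (4) follows from Theorems~\ref{thm:rot} and~\ref{thm:fold}, since finite subgroups of $G_1*K$ are conjugate into a factor.
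\end{proof}

\section{Finding strict axes}\label{sec:find}

Throughout this section, $X$ is a model for a group $G$ that has a rank one element and is not virtually cyclic. Actions on complexes are cellular.

\subsection{Two-dimensional complexes}
This case is essentially the dichotomy of~\cite{BB}.

\begin{prop}\label{prop:two}
If $X$ is a $2$-dimensional piecewise Euclidean complex, then $G$ has a model with a strict axis.
\end{prop}

\begin{proof}
Subdivide barycentrically, so that distinct faces of a simplex lie in distinct orbits. If there is a free face, collapse its entire orbit. This preserves simple connectivity and replaces vertex links by subgraphs, so it gives a model with fewer orbits of cells. We eventually reach a model without free faces, in which geodesics extend to lines \cite[II.5.10]{BH}. If two directions at some point are at distance $>\pi$, then there is a strict line, and Lemma~\ref{lem:closing} applies.

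Otherwise, each edge lies in at least two triangles, and each vertex link is connected and has diameter $\pi$. By Charney--Lytchak~\cite{CL}, such a CAT(0) complex is a metric Euclidean building. So each segment, and hence each line, lies in a flat plane. This is impossible as $G$ has a rank one element.
\end{proof}

\subsection{Manifolds}

\begin{prop}\label{prop:man}
If $(X,\g)$ is a Riemannian manifold and some unit vector $v$ lies in no plane of zero curvature, then $G$ has a model with a strict axis.
\end{prop}

\begin{proof}
The unit vectors lying in planes of zero curvature form a closed set $Z$. The line tangent to $v$ bounds no flat strip. So by (R1) and (R3), we may assume that $v$ is tangent to the axis $\gamma$ of some $g$. Moving $v$ slightly along $\gamma$, we may assume that it is fixed by the stabilizer of its basepoint. For small $\eta>0$, the form $\g-(1+\eta)\g(v,\cdot)^2$ at this point is negative on $v$ and positive on $Z$. Extend it to a small neighborhood, and patch it equivariantly with $\g$. This gives an invariant symmetric tensor $A$ that is positive on $Z$, with $A(v,v)<0$. By cocompactness there are $a,\kappa>0$ such that on each tangent plane, either $A\geq a\g$ or the curvature is at most $-\kappa$.

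For large $M$ and small $\delta>0$, put $T=2\delta\|A\|_\infty/M$. Give $Y=[0,T]\times X$ the metric $dt^2+\g_t$, where
\[\g_t=(1+Mt^2)\g+2\delta tA.\]
The slices have second fundamental form $B_t=\frac12\partial_t\g_t=\delta A+Mt\g$. With constants independent of $M$ and $\delta$, we have $\g_t-\g=O(\delta^2/M)$ in $C^2(X)$ and $B_t=O(\delta)$ in $C^1(X)$. Each tangent plane of $Y$ has a basis $x,\ y\cos\theta+\partial_t\sin\theta$, where $x,y$ are orthonormal and tangent to a slice. By the Gauss, Codazzi and Riccati equations, its curvature is
\[\Big(\sec_\g(x,y)-\det B_t|_{x,y}+O(\delta^2/M)\Big)\cos^2\theta+O(\delta)\sin\theta\cos\theta-\big(M+O(\delta^2)\big)\sin^2\theta.\]
The first coefficient is at most $-a^2\delta^2/2$. Indeed, where $A\geq a\g$ this holds for large $M$, and where $\sec_\g\leq-\kappa$ it holds for small $\delta$. So for large $M$ the whole expression is negative.

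The boundary $\{T\}\times X$ is strictly convex since $B_T>0$, and the boundary $\{0\}\times X$ has nonpositive intrinsic curvature. By Theorem~\ref{thm:ABB}, $Y$ is a model. Since $B_0(v,v)<0$, the path $\{0\}\times\gamma$ is shortened by pushing it inward near $v$. So the translation length of $g$ has decreased, and its axis does not lie in $\{0\}\times X$. This axis meets the interior of $Y$, which consists of negative points.
\end{proof}

\subsection{Cube complexes}
The idea is to make the hyperplanes crossing one period of $\Pi$ span a single cube. Consecutive diagonals of these cubes then meet at an angle close to $\frac{3\pi}2$ or larger.

\begin{prop}\label{prop:cube}
If $X$ is a cube complex, then $G$ has a model with a strict axis.
\end{prop}

\begin{proof}
Pass to the essential core \cite[Prop~3.5]{CS} and subdivide, so that $F_0$ fixes a vertex $q$. As $G$ has a rank one element, $X$ is irreducible. By (R2) and Lemma~\ref{lem:E}, $G$ fixes no point at infinity. So by \cite[Prop~5.1, Lem~6.2 and the Double Skewering Lemma]{CS}, there are a rank one element $g$ and a hyperplane $U$ such that $g$ maps a halfspace of $U$ properly into itself, and no hyperplane crosses both $U$ and $gU$. The axis $\gamma$ crosses each $g^iU$ once. Each hyperplane lies between $g^{i-1}U$ and $g^{i+1}U$ for some $i$. So by (R4), hyperplanes have uniformly bounded projections to $\gamma$.

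\textbf{A height function:} Apply Construction~\ref{con:word}, with $m$ large and then $M$ large. Let $\Pi_0$ be the window with indices $1,\dots,m$, adjusted at its ends by segments of length $O(1)$ to run from $q$ to $rq$. Put
\[\Phi=\sum_{j=1}^m\pi_j/L_j.\]
Up to an error that tends to $0$ as $M\to\infty$, the function $\Phi$ is constant on each hyperplane, and it increases from $j-1$ to $j$ along $\sigma_j$. If $f\notin F_0$, then $f\Pi_0$ shares at most three lines with $\Pi_0$ by Lemma~\ref{lem:word}. Since $L_i\leq2L_j$ for all $i,j$, it follows that
\begin{equation}\label{eq:var}
\Phi\text{ varies by at most $7$ on $f\Pi_0$ whenever }f\notin F_0.
\end{equation}

Let $V$ be the set of hyperplanes separating $q$ from $rq$. It is $F_0$-invariant, and its members meet $\Pi_0$. By~\eqref{eq:var}, $\Phi\leq8$ on the members of $r^{-1}V$, and $\Phi\geq m-8$ on those of $rV$. So these two sets are disjoint. Let $p$ be the median of $r^{-1}q,q,rq$. The hyperplanes separating $p$ from $rp$ then form the set $W=V-(r^{-1}V\cup rV)$, and $W\cap r^{-1}W=\emptyset$.

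Let $W^*\subset W$ consist of the members of $V$ on which $30\leq\Phi\leq m-30$. The other members of $V$ meet $\Pi_0$ before $\sigma_{32}$ or after $\sigma_{m-31}$. So their number is at most $C'mM$, with $C'$ independent of $m$ and $M$. On the other hand, for $n_j/3\leq i\leq2n_j/3$, the hyperplane $h_jg^iU$ crosses $\sigma_j$ once and misses the rest of $\Pi_0$, by Lemma~\ref{lem:word}(1). So $|V|\geq m^2M/4$. For large $m$ we obtain $|W^*|>\frac12|W|$.

\textbf{A new cubulation:} Regard the vertices of $X$ as orientations of the hyperplanes. Let $Q$ be the set of all orientations that differ from $p$ only on $W$. The hyperplanes make $X^0\cup GQ$ into a wallspace. Let $Y$ be its dual CAT(0) cube complex~\cite{Sageev,HW}. Two hyperplanes cross in $Y$ exactly when they cross in $X$ or lie in a common translate of $W$.

Hyperplanes that pairwise cross in $Y$ are thus pairwise uniformly close in $X$. By the Helly property for their cubical neighborhoods, they all pass uniformly close to one point. So there are finitely many orbits of such families, and $G$ acts cocompactly on $Y$. The action is proper since $X^0\to Y^0$ preserves combinatorial distance. Hence $Y$ is a model, in which $Q$ spans a cube with opposite vertices $p$ and $rp$.

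\textbf{A wide axis:} We claim that no hyperplane $H$ of $Y$ crosses or equals both some $H_1\in W^*$ and some $H_2\in r^{-1}W^*$. By~\eqref{eq:var}, $\Phi$ differs by at most $8$ on two hyperplanes that cross in $Y$, unless both lie in $W$. So if $H\notin W$, then $\Phi\leq24$ on $H_1$, which is false. Thus $H\in W$. The same argument for $rH$, with $rH_2\in W^*$ and $rH_1\in rV$, gives $rH\in W$. This contradicts $W\cap r^{-1}W=\emptyset$.

In the link of $p$, the sets $W^*$ and $r^{-1}W^*$ span simplices. By the claim, their closed simplicial neighborhoods are disjoint. In an all-right spherical complex, such a neighborhood contains the open $\frac\pi2$-neighborhood, and disjoint subcomplexes are at least $\frac\pi2$ apart. So the two simplices are at least $\frac{3\pi}2$ apart. The directions of $[p,rp]$ and $[p,r^{-1}p]$ are the barycenters of $W$ and $r^{-1}W$. They lie within $\arccos\sqrt{|W^*|/|W|}<\frac\pi4$ of these simplices, so they are more than $\pi$ apart. Thus $\bigcup_jr^j[p,rp]$ is an axis that is wide at $p$.
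\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Lemma~\ref{lem:closing} and Propositions~\ref{prop:two}, \ref{prop:man} and~\ref{prop:cube}, $G$ has a model with a strict axis $\gamma$. If $F_0=1$, apply Theorem~\ref{thm:main} with $K=1$. Otherwise take $\bar G=G/F_0$. The fixed set of $F_0$ is convex and contains $\gamma$ by Lemma~\ref{lem:E}, so it is a model for $\bar G$ in which $\gamma$ is strict.
\end{proof}

\end{document}
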